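\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\hdo}{$\Psi_{H}$DO}

\begin{document}

\title[Residue invariants on CR and contact manifolds]{A short proof of the invariance of Ponge's residues\\ on CR and contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
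Ponge showed that the noncommutative residues of three families of projections in the Heisenberg calculus are CR or contact invariants. We derive his theorems directly from the symbolic calculus and the trace property. For the $\db_b$-complex, a change of the auxiliary data changes each projection by a commutator. For Rumin's complex, and for the generalized Szeg\"o projections at any level and with any coefficient bundle, we show that the residues are zero. This also gives an elementary proof of Boutet de Monvel's theorem that Hirachi's invariant vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Hirachi~\cite{Hi} found that the logarithmic term of the Szeg\"o kernel of a strictly pseudoconvex domain integrates to a CR invariant of the boundary. Boutet de Monvel carried this over to contact manifolds~\cite{BdM1} and then proved that the invariant is zero~\cite{BdM2}. Responding to a question of Fefferman, Ponge recognized this number as a noncommutative residue, and he established the invariance of the residues of three families of projections~\cite[Thms.~4.2, 4.4, 5.6, 6.1]{Po1}. Here we give a shorter proof of all these theorems.

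The projections of the first family are attached to the $\db_b$-complex. Their ranges or their kernels are determined by the CR structure, and two idempotents with the same range differ by their commutator. Nothing more is needed for their invariance (Theorem~\ref{thm:CR}).

The second family consists of the generalized Szeg\"o projections of Epstein--Melrose~\cite{EM}. We do not compare the projections attached to different choices. Instead we show that each of them has residue zero (Theorem~\ref{thm:Szego}). An algebraic identity replaces the projection by a product of curvature terms with the same residue, and counting orders shows that this product has zero residue density. We use only one property of the Szeg\"o symbols, namely that they vanish on a hyperplane (Theorem~\ref{thm:vanishing}). The argument also covers a change of sign of the contact form, where the original proof has a gap for general coefficient bundles (Remark~\ref{rem:sign}).

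The third family comes from Rumin's complex~\cite{Ru}. Consecutive projections have opposite residues and the first projection is smoothing, so these residues vanish too (Theorem~\ref{thm:Rumin}).

The proofs in~\cite{Po1} rest on the orthogonalization of projections within the calculus by means of the Rockland criterion, the lifting of paths of idempotent symbols, the connectedness of the space of calibrated almost complex structures, the transformation laws of the Szeg\"o symbols and of Rumin's complex, and Gray's stability theorem. None of these is used here. We assume only the basic properties of the calculus and of the residue, together with the parametrices of the Kohn and Rumin Laplacians, which are needed to state the theorems.

The closest earlier result is that of~\cite{BdM2}. It concerns scalar projections at level $0$, and its proof uses Fourier integral operators with complex phase, resolutions of Toeplitz modules, and the $K$-theory of spheres. (Dimensions $4m+1$ are also treated in~\cite{Po2}.) From~\cite{BdM2} we take the idea of embedding in a standard contact manifold. The curvature of compressed derivations goes back to Connes~\cite{Co}. Our Lemma~\ref{lem:trace} is a variant of the way canonical commutation relations turn a trace into a cocycle of top degree; compare~\cite{HH} and~\cite{ENN}. Counting orders at a single point is borrowed from Getzler~\cite{Ge}. For classical pseudodifferential projections the vanishing of the residue is due to Wodzicki~\cite{Wo}, and Perrot~\cite{Pe} gave an algebraic approach to it. We do not rely on any of these results. Nor do we settle the question, raised in the appendix of~\cite{Po1}, whether \emph{every} projection in the Heisenberg calculus has residue zero.

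Section~\ref{sec:calculus} lists the facts that we assume. Section~\ref{sec:projections} contains the general results on projections. They are applied to the three families in Sections~\ref{sec:CR}, \ref{sec:Szego} and~\ref{sec:Rumin}.

\section{The Heisenberg calculus and its residue}\label{sec:calculus}

Throughout, $M^{2n+1}$ is a closed manifold with a hyperplane bundle $H\subset TM$, and $\cE$ is a complex vector bundle over $M$. Operators act on smooth sections. A projection is an idempotent, not necessarily selfadjoint.

\subsection{Heisenberg calculus}
We refer to~\cite{BG} and~\cite[Chap.~3]{Po3}. Take a chart with a frame $X_0,\ldots,X_{2n}$ such that $X_1,\ldots,X_{2n}$ span $H$, and let $\sigma_j(u,\xi)$ be the ordinary symbol of $-iX_j$. Modulo smoothing operators, a \hdo\ of order $m\in\mathbb{Z}$ is locally the operator $q(u,-iX)$ with ordinary symbol $q(u,\sigma(u,\xi))$. Here $q\sim q_m+q_{m-1}+\cdots$, and $q_l$ is homogeneous of degree $l$ under the dilations $(\xi_0,\xi')\mapsto(t^2\xi_0,t\xi')$. We write $\Psi^m$ for the space of these operators and $\Psi$ for the union of the $\Psi^m$. Vector fields lie in $\Psi^2$, and sections of $H$ lie in $\Psi^1$.

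\begin{enumerate}
\item[(H1)] We have $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$, and series with orders tending to $-\infty$ have asymptotic sums. The principal symbol identifies $\Psi^m/\Psi^{m-1}$ with the space of smooth $\operatorname{End}\cE$-valued functions of degree $m$ on $((TM/H)^*\oplus H^*)\setminus0$. It turns composition into a product $*$, which is the composition of left-invariant operators on the tangent groups.
\item[(H2)] We have $\xi_0*q=q*\xi_0=\xi_0q$. If $\ell$ is polynomial in $\xi$, then $\ell*q=\ell q$ on the hyperplane $\xi_0=0$.
\item[(H3)] If $P\in\Psi^m$ and $f\in C^\infty(M)$, then $[P,f]\in\Psi^{m-1}$. Its principal symbol vanishes over each point at which $df|_H=0$.
\end{enumerate}

Property (H2) holds because, on a tangent group, $X_0$ becomes $\partial_0$ and $X_j$ becomes $\partial_j$ plus a multiple of $\partial_0$. Property (H3) holds because the local leading symbol of $[P,f]$ is $-i\sum_{j\geq1}(X_jf)\partial_{\xi_j}q_m$.

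\subsection{Noncommutative residue}
Integrating $q_{-(2n+2)}(u,\cdot)$ over the unit sphere defines an $\operatorname{End}\cE$-valued density $c_P$ on $M$, and $\Res P=\int_M\tr c_P$. We use the following properties from~\cite{Po4}.

\begin{enumerate}
\item[(R1)] We have $c_{fP}=fc_P$ for $f\in C^\infty(M)$. Moreover, $c_P=0$ if $P$ is differential or lies in $\Psi^{-(2n+3)}$.
\item[(R2)] We have $\Res PQ=\Res QP$, and $\Res$ is invariant under diffeomorphisms that respect the hyperplane bundles.
\end{enumerate}

By passing to block matrices, the trace property extends to operators between different bundles. In particular, $\Res$ is invariant under bundle isomorphisms.

\section{Residues of \hdo\ projections}\label{sec:projections}

\subsection{Projections with a common range}
The next statement appears in~\cite[Lem.~3.2]{Po1}. It is purely algebraic.

\begin{lemma}\label{lem:range}
Two \hdo\ projections $\Pi$ and $\Pi'$ with the same range have the same residue.
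\end{lemma}

\begin{proof}
We have $\Pi=\Pi'\Pi$ and $\Pi'=\Pi\Pi'$. Apply (R2).
\end{proof}

\subsection{A trace identity}
On $\R^{2r+1}$, with coordinates $(z,x,y)$, consider the contact form $\theta^0=dz+\sum y_jdx_j$ and the vector fields
\[
Z=\partial_z,\qquad U_j=\partial_{x_j},\qquad V_j=\partial_{y_j}-x_j\partial_z,\qquad
D=z\partial_z+\tfrac12\sum(x_j\partial_{x_j}+y_j\partial_{y_j}).
\]
They generate the translations and dilations of the Heisenberg group. They span a Lie algebra $\fs=\fs_r$ of dimension $2r+2$, whose nonzero brackets are
\[
[U_j,V_j]=[D,Z]=-Z,\qquad [D,U_j]=-\tfrac12U_j,\qquad [D,V_j]=-\tfrac12V_j.
\]
In terms of the dual basis put $\zeta=Z^*$ and $\delta=-D^*$. Then for $a\in\fs$ we have
\begin{equation}\label{eq:delta}
[a,Z]=\delta(a)Z,\qquad \tr\ad a=(r+1)\delta(a),\qquad \cL_a\theta^0=-\delta(a)\theta^0.
\end{equation}
Products of forms on $\fs$ will always be exterior products.

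\begin{lemma}\label{lem:trace}
Let $\cA$ be a unital complex algebra with a trace $\tau$. Let $a\mapsto K_a$ be a linear map from $\fs$ to $\cA$ such that $T=K_Z$ is invertible. Define an $\cA$-valued $2$-form on $\fs$ by
\[
W(a,b)=T^{-1}\bigl([K_a,K_b]-K_{[a,b]}\bigr).
\]
Then $\tau(W^{r+1})=\tau(1)\,\mu$, where $\mu\in\Lambda^{2r+2}\fs^*$ is nonzero and depends only on $r$.
\end{lemma}

For $r=0$ this is just the identity $\tau(T^{-1}[K_D,T]+1)=\tau(1)$.

\begin{proof}
Let $d$ be the differential of $\Lambda\fs^*$, given on $1$-forms by $d\eta(a,b)=-\eta([a,b])$. On $\Lambda\fs^*\otimes\cA$ consider the odd derivation $\nabla=d+[K,\cdot\,]$. It satisfies $\tau\nabla=d\tau$. The form $TW=dK+K^2$ obeys the Bianchi identity $\nabla(TW)=0$. Using the first relation in~\eqref{eq:delta} we get
\[
\gamma:=\iota_ZW=\delta-T^{-1}\nabla T,\qquad \nabla W=(\gamma-\delta)W.
\]
Put $d_k=d+k\,\delta\wedge$, $\varphi_k=\tau(W^k)$ and $\psi_k=\tau(\gamma W^k)$. Since $\tau$ is a trace,
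\[
d_k\varphi_k=k\psi_k,\qquad \iota_Z\varphi_k=k\psi_{k-1},\qquad \psi_0=\tau(1)\delta.
\]

Let $\beta=d_1\zeta=\sum U_j^*V_j^*$. Then $d_1\beta=0$, since $d\delta=0$, and $\iota_Z\beta=0$. Every form $\lambda$ of top degree equals $\zeta\,\iota_Z\lambda$, so
\begin{equation}\label{eq:first}
\beta^{r+1-k}\varphi_k=k\,\zeta\beta^{r+1-k}\psi_{k-1},\qquad 1\leq k\leq r+1.
\end{equation}
Also $d_{r+1}\iota_a\lambda=(-\tr\ad a+(r+1)\delta(a))\lambda=0$, so $d_{r+1}$ kills all $(2r+1)$-forms. Apply it to $\zeta\beta^{r-k}\varphi_k$, using the rule $d_{k+l}(\eta\eta')=(d_k\eta)\eta'+(-1)^{\deg\eta}\eta\,d_l\eta'$. This gives
\begin{equation}\label{eq:second}
\beta^{r+1-k}\varphi_k=k\,\zeta\beta^{r-k}\psi_k,\qquad 1\leq k\leq r.
\end{equation}
By~\eqref{eq:first} and~\eqref{eq:second}, the form $\zeta\beta^{r-k}\psi_k$ is the same for $k=0,\ldots,r$. Hence
\[
\varphi_{r+1}=(r+1)\zeta\psi_r=\tau(1)\,(r+1)\zeta\beta^r\delta,
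\]
and $\mu=(r+1)\zeta\beta^r\delta$ is nonzero.
\end{proof}

\subsection{Order at a point}
For the rest of this section $H$ is the kernel of a contact form $\theta$. In this subsection $\cE$ is trivial, and vector fields act componentwise.

Fix $p\in M$ and Darboux coordinates centered at $p$, so that $\theta=dz+\sum_{j\leq n}y_jdx_j$. We use the frame $X_0=\partial_z$, $X_j=\partial_{x_j}-y_j\partial_z$, $X_{n+j}=\partial_{y_j}$. A vector field $Y$ is a \emph{contact field} if $\cL_Y\theta$ vanishes on $H$. With $h=\theta(Y)$, this means that
\begin{equation}\label{eq:contact}
Y=hX_0+\sum_{j=1}^n\bigl((X_{n+j}h)X_j-(X_jh)X_{n+j}\bigr).
\end{equation}

Give $z$ weight $2$, and give $x_j$ and $y_j$ weight $1$. Let $I_l\subset C^\infty(M)$ consist of the functions whose Taylor series at $p$ has only terms of weight $\geq l$. Thus $f\in I_1$ means that $f(p)=0$, and $f\in I_2$ means that in addition $df$ vanishes on $H_p$. By Taylor's formula, $I_l=\sum_{i+2j=l}I_1^iI_2^j$. Moreover, for $l\geq 1$, a function $f\in I_1$ lies in $I_l$ if and only if $X_1f,\ldots,X_{2n}f$ lie in $I_{l-1}$ near $p$. This is because these fields lower weights by one and no nonconstant polynomial is killed by all of them.

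We now count a function in $I_l$ as having order $-l$. That is, we set
\[
F^m=\sum_{l\geq0}I_l\,\Psi^{m+l}\qquad\text{(finite sums)}.
\]
By (R1) we have
\begin{equation}\label{eq:density}
c_P(p)=0\qquad\text{for all }P\in F^{-(2n+3)}.
\end{equation}

\begin{lemma}\label{lem:order}
1) We have $F^mF^{m'}\subset F^{m+m'}$.\smallskip

2) A contact field $Y$ with $\theta(Y)\in I_l$ lies in $F^{2-l}$.\smallskip

3) If $Y$ is a contact field and $P\in\Psi^0$, then $[Y,P]\in F^0$. If moreover $Y(p)=0$ and the derivative of $Y$ along each $v\in H_p$ is $v/2$, then $[Y,P]\in F^{-1}$.
\end{lemma}

\begin{proof}
1) Let $P\in\Psi^m$. By (H3), the commutator $[P,f]$ lies in $\Psi^{m-1}$. If $f\in I_2$, its principal symbol vanishes over $p$, so it lies in $I_1\Psi^{m-1}+\Psi^{m-2}$. Hence $F^mI_l\subset F^{m-l}$ for $l=1,2$, and therefore for all $l$. Since also $F^m\Psi^{m'}\subset F^{m+m'}$, the claim follows.

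In particular, a product in which one factor is a function vanishing near $p$ lies in every $F^m$. So we may work in the chart from now on.

2) This is read off from~\eqref{eq:contact}.

3) Write $P=q(u,-iX)$, and first consider a field $a\in\fs_n$. Its coefficients are affine, so $[a,\cdot\,]$ acts on ordinary symbols exactly by the Poisson bracket with $a\cdot\xi$. We have $[a,X_0]=\delta(a)X_0$ and $[a,X_j]=\frac12\delta(a)X_j$ for $j\geq1$. By the chain rule, $[a,P]=q'(u,-iX)$ with
\[
q'=aq+\delta(a)\Bigl(\xi_0\partial_{\xi_0}+\tfrac12\sum_{j\geq1}\xi_j\partial_{\xi_j}\Bigr)q,
\]
where $a$ differentiates in $u$. The Euler operator kills $q_0$. Thus $[a,P]$ lies in $\Psi^0$ and has leading symbol $aq_0$. Since $D$ vanishes at $p$, we also get $[D,P]\in F^{-1}$.

In general, choose $a\in\fs_n$ with $a(p)=Y(p)$. The coefficients of $Y-a$ in~\eqref{eq:contact} lie in $I_1$. So $\theta(Y-a)\in I_2$, and $Y-a\in F^0$ by 2). Under the additional hypothesis, the coefficients of $Y-D$ lie in $I_2$. So $\theta(Y-D)\in I_3$, and $Y-D\in F^{-1}$. In both cases we conclude by 1).
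\end{proof}

\subsection{A vanishing theorem}
We can now prove the main result of this section.

\begin{theorem}\label{thm:vanishing}
Let $M$ be a closed manifold with a contact form $\theta$. Let $\Pi\in\Psi^0$ be a projection acting on the sections of any vector bundle. If the principal symbol of $\Pi$ vanishes on the hyperplane $\xi_0=0$, then $\Res\Pi=0$.
\end{theorem}

\begin{proof}
After adding a complementary bundle and extending $\Pi$ by zero, we may assume that the bundle is trivial.\smallskip

\emph{Step 1: Vector fields.} Choose an embedding $x:M\to\R^r$ and write $\theta=\sum y_jdx_j$ with $y_j\in C^\infty(M,\R)$. Then $(0,x,y)$ embeds $M$ in $\R^{2r+1}$, and $\theta^0$ restricts to $\theta$. Put $\omega=d\theta^0$, and let $\nu$ be the $\omega$-orthogonal complement of $H$ in $\ker\theta^0$. Since $\omega$ is nondegenerate on $H$, we have $T\R^{2r+1}|_M=TM\oplus\nu$. Split each $a\in\fs=\fs_r$ accordingly:
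\[
a|_M=Y_a+a^\nu.
\]
Then $\theta(Y_a)=\theta^0(a)$, so Cartan's formula and~\eqref{eq:delta} give
\[
\cL_{Y_a}\theta=-\delta(a)\theta-\omega(a^\nu,\cdot\,)|_{TM}.
\]
In particular, $Y_a$ is a contact field. Now apply the general identity
\[
\eta([X,X'])=d\eta(X,X')-(\cL_X\eta)(X')+(\cL_{X'}\eta)(X)
\]
to $(\theta,Y_a,Y_b)$ and to $(\theta^0,a,b)$, and subtract. The terms containing $\delta$ cancel. What remains is $\omega(Y_a,Y_b)+\omega(a^\nu,Y_b)+\omega(Y_a,b^\nu)-\omega(a,b)$, so
\begin{equation}\label{eq:bracket}
\theta\bigl([Y_a,Y_b]-Y_{[a,b]}\bigr)=-\omega(a^\nu,b^\nu).
\end{equation}

\emph{Step 2: Compression.} Let $\cA$ be the algebra $\Pi\Psi\Pi$ modulo smoothing operators. It has unit $\Pi$ and trace $\Res$. Put $K_a=\Pi Y_a\Pi$.

Since $\theta(Y_Z)=1$, the principal symbol of $Y_Z$ is $i\xi_0$. By hypothesis, the principal symbol $\pi$ of $\Pi$ is divisible by $\xi_0$. So there is $Q\in\Psi^{-2}$ with principal symbol $\pi/(i\xi_0)$. By (H2), both products of $T=K_Z$ with $\Pi Q\Pi$ equal $\Pi$ modulo $\Psi^{-1}$. A Neumann series then gives an inverse $T^{-1}\in\cA$ of order $-2$.

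Lemma~\ref{lem:trace} therefore applies. If we write $W^{r+1}=B\mu$ with $B\in\cA$, it says that
\begin{equation}\label{eq:B}
\Res B=\Res\Pi.
\end{equation}
Also, since $\Pi[Y_a,\Pi][Y_b,\Pi]\Pi=-\Pi Y_a(1-\Pi)Y_b\Pi$, we have
\begin{equation}\label{eq:curvature}
W(a,b)=T^{-1}\Pi\Bigl([Y_a,Y_b]-Y_{[a,b]}+\bigl[[Y_a,\Pi],[Y_b,\Pi]\bigr]\Bigr)\Pi.
\end{equation}

\emph{Step 3: Counting orders.} Fix $p\in M$. Evaluation at $p$ maps $\fs$ onto $\R^{2r+1}$. Its kernel is spanned by
\[
a_0=D-\tfrac12\sum\bigl(x_j(p)U_j+y_j(p)V_j\bigr)-cZ
\]
for a suitable constant $c$. This is the dilation field centered at $p$, and its derivative along any $v\in\ker\theta^0_p$ is $v/2$. Complete it to a basis $a_0,\ldots,a_{2r+1}$ of $\fs$ such that $a_1(p),\ldots,a_{2n+1}(p)$ span $T_pM$. Assign the weights
\[
w_0=2,\qquad w_1=\cdots=w_{2n+1}=1,\qquad w_i=0\quad\text{for }i>2n+1.
\]

Since $a_0(p)=0$, the derivatives of $Y_{a_0}$ and $a_0^\nu$ along $v\in H_p$ are the tangential and normal parts of $v/2$, namely $v/2$ and $0$. Hence, for every $i$, the components of $a_i^\nu$ lie in $I_{w_i}$, and $[Y_{a_i},\Pi]\in F^{1-w_i}$ by part 3) of Lemma~\ref{lem:order}. By~\eqref{eq:bracket} and part 2), the contact field $[Y_{a_i},Y_{a_j}]-Y_{[a_i,a_j]}$ lies in $F^{2-w_i-w_j}$. So~\eqref{eq:curvature} and part 1) give
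\[
W(a_i,a_j)\in F^{-w_i-w_j}.
\]

Up to a nonzero constant, $B$ equals $W^{r+1}(a_0,\ldots,a_{2r+1})$. This is a linear combination of products of factors $W(a_i,a_j)$ in which each index occurs exactly once. Since $\sum w_i=2n+3$, we get $B\in F^{-(2n+3)}$. Thus $c_B(p)=0$ by~\eqref{eq:density}. But $B$ was defined independently of $p$, so $c_B$ vanishes everywhere. By~\eqref{eq:B}, $\Res\Pi=0$.
\end{proof}

\section{Residues from the $\db_b$-complex}\label{sec:CR}

Let $M^{2n+1}$ be a closed orientable CR manifold, with $H=\Re(T_{1,0}\oplus T_{0,1})$. Let $\cE$ be a CR holomorphic vector bundle, for instance the trivial line bundle.

\subsection{CR invariance}
Choose a line bundle $\cN$ complementary to $H$. The $(0,q)$-forms are the $q$-forms killed by contraction with $T_{1,0}$ and $\cN$, and $\db_b\eta$ is the $(0,q+1)$-component of $d\eta$. This operator extends to $\cE$-valued forms by means of local CR frames. Choose also a Hermitian metric on $\cE$, and a conjugation-invariant Hermitian metric on $T_{\mathbb{C}}M$ for which $T_{1,0}$, $T_{0,1}$ and $\cN$ are orthogonal.

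On $\cE$-valued $(0,q)$-forms, let $\Pi_0(\db_{b;q})$, $\Pi_0(\db_{b;q}^*)$ and $S_{b;q}$ be the orthogonal projections onto the kernels of $\db_b$, of $\db_b^*$ and of $\square_b=\db_b\db_b^*+\db_b^*\db_b$. They satisfy
\begin{equation}\label{eq:S}
S_{b;q}=\Pi_0(\db_{b;q})+\Pi_0(\db_{b;q}^*)-1.
\end{equation}

Let $\kappa_\pm$ be the numbers of positive and negative eigenvalues of the Levi form. Condition $Y(q)$ asks that, at every point, $q$ lie outside $[\kappa_+,n-\kappa_-]\cup[\kappa_-,n-\kappa_+]$. We recall the following from~\cite[Sect.~21 and pp.~170--172]{BG} and~\cite[Sect.~3.5]{Po3}. On $\xi_0=0$ the principal symbol of $\square_b$ is a positive scalar. Under $Y(q)$ the partial inverse $N_q$ of $\square_b$ in degree $q$ lies in $\Psi^{-2}$. Under $Y(q+1)$ and $Y(q-1)$ respectively, we have
\begin{equation}\label{eq:Pi}
\Pi_0(\db_{b;q})=1-\db_b^*N_{q+1}\db_b,\qquad \Pi_0(\db_{b;q}^*)=1-\db_bN_{q-1}\db_b^*,
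\end{equation}
so these projections lie in $\Psi^0$.

One calls $M$ $\kappa$-strictly pseudoconvex if $(\kappa_-,\kappa_+)=(\kappa,n-\kappa)$ everywhere. In that case~\eqref{eq:S} shows that $S_{b;\kappa}$ and $S_{b;n-\kappa}$ lie in $\Psi^0$, unless $|n-2\kappa|=1$. In this exceptional case, (iii) below refers to those of the two projections that do lie in $\Psi^0$, so that the residue is defined.

\begin{theorem}[{\cite[Thms.~4.2, 4.4]{Po1}}]\label{thm:CR}
The following numbers do not depend on $\cN$ or on the metrics, and they are preserved by CR diffeomorphisms and by CR bundle isomorphisms:\smallskip

(i) $\Res\Pi_0(\db_{b;q})$, under condition $Y(q+1)$;\smallskip

(ii) $\Res\Pi_0(\db_{b;q}^*)$, under condition $Y(q-1)$;\smallskip

(iii) $\Res S_{b;\kappa}$ and $\Res S_{b;n-\kappa}$, if $M$ is $\kappa$-strictly pseudoconvex.
\end{theorem}

\begin{proof}
Restriction to $T_{0,1}$ identifies $(0,q)$-forms with sections of $\Lambda^qT_{0,1}^*$, and it sends $\db_b\eta$ to the restriction of $d\eta$. As $T_{0,1}$ is involutive, the restriction of $d\eta$ depends only on that of $\eta$. So, as an operator on $\Lambda^\bullet T_{0,1}^*\otimes\cE$, the operator $\db_b$ involves no choices and commutes with CR isomorphisms.

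By~\eqref{eq:Pi}, the range of $\Pi_0(\db_{b;q})$ is the kernel of $\db_b$ on smooth sections, and the range of $1-\Pi_0(\db_{b;q}^*)$ is its image on smooth sections. Since $\Res1=0$, Lemma~\ref{lem:range} and (R2) give (i) and (ii).

When $|n-2\kappa|\neq1$, case (iii) now follows from~\eqref{eq:S}. In fact, more is true for every $\kappa$. The bundle $H$ is then a contact structure, and $\square_bS_{b;q}=0$. If $S_{b;q}\in\Psi^0$, its principal symbol therefore vanishes on $\xi_0=0$, by (H2). Hence $\Res S_{b;q}=0$ by Theorem~\ref{thm:vanishing}.
\end{proof}

\subsection{Deformations of the CR structure}
For completeness we also recover the complements~\cite[Props.~4.6, 4.7]{Po1}. They are not used elsewhere in this paper.

\begin{proposition}
1) If $M$ is $\kappa$-strictly pseudoconvex, then all the residues (i)--(iii) vanish. In particular, no deformation of the CR structure changes them.\smallskip

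2) In general they are unchanged by smooth deformations of the complex structure of $H$, accompanied by compatible deformations of $\cE$.
\end{proposition}

\begin{proof}
1) Put $A_q=1-\Pi_0(\db_{b;q})$ and $B_q=1-\Pi_0(\db_{b;q}^*)$. Suppose that $Y(q)$ or $Y(q+1)$ holds, and let $h$ be $N_q\db_b^*$ or $\db_b^*N_{q+1}$ accordingly. By~\eqref{eq:Pi} and the Hodge decomposition, $A_q=h\db_b$ and $B_{q+1}=\db_bh$. So these operators lie in $\Psi^0$ and have equal residues. This applies to every $q$ with at most one exception. Next, whenever $A_q$ and $B_q$ lie in $\Psi^0$, we have $\Res A_q+\Res B_q=-\Res S_{b;q}=0$ by the previous proof. Now induct upward from $B_0=0$ and downward from $A_n=0$.

2) At each point the rank of the Levi form is half that of $d\theta|_H$, where $\theta$ is a $1$-form with kernel $H$. So the rank stays constant, and hence so do $\kappa_\pm$ and the conditions $Y(q)$. Identify the bundles for different values of the parameter $t$ in a smooth way. A smooth family of invertible principal symbols has a smooth family of inverses~\cite[Chap.~3]{Po3}. Thus, modulo $\Psi^{-(2n+3)}$, each projection in~\eqref{eq:Pi} forms a smooth family $\Pi_t$. As in~\cite{BdM1}, differentiating $\Pi_t^2=\Pi_t$ gives $\dot\Pi_t=[[\dot\Pi_t,\Pi_t],\Pi_t]$, which has residue zero.
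\end{proof}

\section{Residues of generalized Szeg\"o projections}\label{sec:Szego}

Let $M^{2n+1}$ be a closed manifold with a contact form $\theta$ and Reeb field $X_0$. Let $J$ be an almost complex structure on $H=\ker\theta$ such that $d\theta(\cdot,J\cdot)$ is a metric. Take a local orthonormal frame $X_1,\ldots,X_{2n}$ of $H$ with $X_{n+j}=JX_j$. For $k=0,1,\ldots$ consider, on each tangent group, the left-invariant operator modeled on
\[
-\tfrac12\sum_{j=1}^{2n}X_j^2+i\bigl(\tfrac n2+k\bigr)X_0.
\]
Its symbol is $\ell_k=\frac12|\xi'|^2-(\frac n2+k)\xi_0$. The \emph{Szeg\"o symbol} $s_k$ is defined as the symbol of the orthogonal projection onto its $L^2$-kernel. A \emph{generalized Szeg\"o projection at level $k$} is a projection $S_k\in\Psi^0$ with principal symbol $s_k\otimes\operatorname{id}_{\cE}$; see~\cite{EM} and~\cite[Sect.~5]{Po1}. The next theorem contains~\cite[Thm.~5.6]{Po1}.

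\begin{theorem}\label{thm:Szego}
For every $k$ and every vector bundle $\cE$, each generalized Szeg\"o projection $S_k$ has residue zero. In particular, $L_k(M,\cE)=\Res S_k$ is independent of $S_k$, $\theta$ and $J$. It is determined by the Heisenberg diffeomorphism class of $M$ and the $K$-theory class of $\cE$, and it is constant under deformations of the contact structure.
\end{theorem}

\begin{proof}
By definition $\ell_k*s_k=0$. By (H2) this gives $|\xi'|^2s_k=0$ on $\xi_0=0$. So Theorem~\ref{thm:vanishing} applies.
\end{proof}

\begin{remark}\label{rem:sign}
Replacing $(\theta,J)$ by $(-\theta,-J)$ replaces $s_k(u,\xi)$ by $s_k(u,-\xi)$. In~\cite{Po1} this case is handled with the operator $\rho^{-1}S_k^t\rho$, where $\rho:\cE\to\cE^*$ is the antilinear map defined by a Hermitian metric. However, that operator is the adjoint $S_k^*$, and its principal symbol is still $s_k(u,\xi)$. Transposition shows only that changing the sign of $\theta$ has the same effect on the residue as replacing $\cE$ by $\cE^*$. This is enough when $\cE\simeq\cE^*$. Theorem~\ref{thm:Szego} shows that the statement in~\cite{Po1} is correct for all $\cE$.
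\end{remark}

\section{Residues from the contact complex}\label{sec:Rumin}

Keep $M$, $\theta$ and $J$ as in Section~\ref{sec:Szego}. Rumin's complex~\cite{Ru} is a complex of differential operators between Hermitian bundles,
\[
C^\infty(M,\cE_0)\xrightarrow{\ R_0\ }C^\infty(M,\cE_1)\xrightarrow{\ R_1\ }\cdots\xrightarrow{\ R_{2n}\ }C^\infty(M,\cE_{2n+1}).
\]
In the notation of~\cite{Po1}, the operators $R_j$ are $d_{R,0},\ldots,d_{R,n-1},D_{R,n},d_{R,n},\ldots,d_{R,2n-1}$. Put $R_{-1}=0$. The Laplacians of the complex have the form
\[
\Delta_j=\alpha(R_{j-1}R_{j-1}^*)^k+\alpha'(R_j^*R_j)^l,
\]
where $\alpha,\alpha'>0$ and $k,l\in\{1,2\}$ depend on $j$. Each $\Delta_j$ has a parametrix in the Heisenberg calculus~\cite[Sect.~3.5]{Po3}. So the orthogonal projection $\cH_j$ onto its kernel is smoothing, and its partial inverse $G_j$ is a \hdo.

Let $\Pi_0(R_j)$ be the orthogonal projection onto $\ker R_j$. The next theorem contains~\cite[Thm.~6.1]{Po1}.

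\begin{theorem}\label{thm:Rumin}
We have $\Res\Pi_0(R_j)=0$ for $j=0,\ldots,2n$. In particular, these residues are independent of $\theta$ and $J$, and they are unchanged by Heisenberg diffeomorphisms and by deformations of the contact structure.
\end{theorem}

\begin{proof}
For $j\geq1$ put $h_j=\alpha R_{j-1}^*(R_{j-1}R_{j-1}^*)^{k-1}G_j$. Then
\[
1=\cH_j+R_{j-1}h_j+\alpha'(R_j^*R_j)^lG_j.
\]
The first two terms take values in $\ker R_j$, and the third in its orthogonal complement. Hence $\Pi_0(R_j)=\cH_j+R_{j-1}h_j$.

Composing with $R_{j-1}$ gives $R_{j-1}=R_{j-1}h_jR_{j-1}$. So $1-h_jR_{j-1}$ takes values in $\ker R_{j-1}$, while $h_j$ takes values in its orthogonal complement. Hence $\Pi_0(R_{j-1})=1-h_jR_{j-1}$.

By (R1) and (R2) it follows that $\Res\Pi_0(R_j)=-\Res\Pi_0(R_{j-1})$. Since $\Pi_0(R_0)=\cH_0$ is smoothing, all these residues vanish.
\end{proof}

\end{document}
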